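# A 0.605-Approximation for Bipartite Stochastic Matching with Timeouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Stochastic Matching*, every edge of a weighted graph exists independently with a known probability, and the only way to learn whether it exists is to probe it. A probed edge that exists must join the matching, and each vertex has a *timeout* limiting the number of probes at that vertex. For bipartite graphs with timeouts on both sides, Adamczyk et al. [1] gave a 0.39-approximation, and the best published ratio is about 0.5801 [11]. We obtain 0.605. We also obtain $1-1/\mathrm e-p_{\max}/4-\varepsilon$, where $p_{\max}$ is the largest edge probability.

The main idea is to refuse large-probability edges at the start of a random-order round and to repay them in a second round, using vertices whose proposals were turned down.

## 1 Introduction

In kidney exchange, online dating and labor markets, a possible match must be tested before it is made, and each participant tolerates only a few tests. Chen et al. [9] modeled this as a matching problem with random edges and timeouts, and Bansal et al. [5] introduced the weighted version.

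On bipartite graphs, a ratio of $1-1/\mathrm e\approx0.632$ is known when only one side has timeouts [6]. This paper reduces the additional loss incurred when both sides have them.

### 1.1 Definitions and Notation

The input is a simple bipartite graph $G=(U\cup V,E)$, where $\delta(v)$ denotes the set of edges at $v$. It comes with:

- a probability $p_e\in(0,1]$ and a weight $w_e\ge0$ for each edge $e$;
- an integer timeout $t_v$ for each vertex, where we may assume $1\le t_v\le|\delta(v)|$.

An algorithm adaptively probes edges with unmatched endpoints. It probes each edge at most once, and at most $t_v$ edges of $\delta(v)$. A probed edge exists with probability $p_e$, independently of the others, and in that case it is matched.

**Definition 1 (Approximation ratio).** A polynomial-time algorithm is a $\rho$-approximation if, on every instance, its expected weight is at least $\rho\,\mathbb E[\mathrm{OPT}]$, where OPT is the best adaptive strategy.

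Bansal et al. [5] achieved $1/3$. This was raised to 0.351 in [3] and to 0.39 in [1]. Pollner et al. [17] reached 0.395 when all timeouts are at least 2. These results use an LP against which no algorithm can exceed 0.544 (see [1]). With a configuration LP, Derakhshan, Ghasemi and MacRury [11] obtained $(19-67\mathrm e^{-3})/27-\varepsilon\approx0.5801$.

We write $a^+=\max\{a,0\}$, $\mathrm{Poi}(m)$ for a Poisson variable of mean $m$, and $\bar\Phi$ for the upper tail of the standard normal distribution.

### 1.2 Our Results

Our main result is proved in Section 2.

**Theorem 1.** Weighted Stochastic Matching in bipartite graphs, with arbitrary timeouts on both sides, has a randomized 0.605-approximation.

We start from the framework of [11]. The vertices of $V$ propose edges in random order, and each $u\in U$ decides which proposals to probe.

The constant of [11] already appears in a simple example. Let $t_u=3$, and suppose that $u$ expects two proposals with $p_e\approx0$ and one with $p_e=1$, spread over many edges. Accepting whenever possible probes each proposal with probability $\int_0^1\mathrm e^{-3\tau}(1+2\tau+2\tau^2)\,d\tau\approx0.5801$.

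We add three ingredients.

1. The LP gets one constraint for each probe of $u$. These constraints show that a vertex can be nearly as bad as the example only if its large-probability edges carry much of its success probability.
2. The vertex $u$ refuses such edges early on, which helps all of its other edges.
3. The refused edges are repaid in a second round. The main difficulty is that the events "$u$ can still be matched" and "$v$ can still be matched" may be negatively correlated. We handle this with a variance bound and a small reserve of vertices that skip the first round.

The natural target is $1-1/\mathrm e$, and we do not reach it for arbitrary probabilities. We do reach it in the limit of small probabilities (Section 3).

**Theorem 2.** For every $\varepsilon>0$, the same problem has a $(1-1/\mathrm e-p_{\max}/4-\varepsilon)$-approximation, where $p_{\max}=\max_e p_e$.

### 1.3 Other Related Work

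Greedy is a $1/2$-approximation on unweighted graphs [2]. The ratio $1-1/\mathrm e$ is also known when all timeouts on one side equal 1 [8]. Without timeouts, the ratio $1-1/\mathrm e$ of [12] has been improved to 0.698 [16]. The first improvement there, by Derakhshan and Farhadi [10], also uses a second round.

The configuration LP for $V$ comes from [6, 7]. Our marking rule extends the exponential attenuation of [14] and is in the spirit of the dumping factors of [1]. A Poisson comparison of the same kind as Lemma 2 appears in [4].

## 2 Stochastic Matching in Bipartite Graphs

Section 2.1 presents the first round and Section 2.2 the second. Section 2.3 combines them. The numerical estimates are proved in the appendices.

### 2.1 A One-Round Algorithm

A *list* of $v\in V$ is a sequence $e_1,e_2,\dots$ of at most $t_v$ distinct edges of $\delta(v)$. Its vector has entry $\prod_{j<i}(1-p_{e_j})$ at $e_i$ and zero elsewhere. Let $\mathcal P_v$ be the convex hull of these vectors.

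The program (LP) maximizes $\sum_e w_ep_ex_e$ over nonnegative variables, subject to $(x_e)_{e\in\delta(v)}\in\mathcal P_v$ for all $v\in V$ and, for all $u\in U$,
$$x_e=\sum_{k=1}^{t_u}x_{e,k}\quad(e\in\delta(u)),\qquad \sum_{e\in\delta(u)}\Big(x_{e,k}+\sum_{j>k}p_ex_{e,j}\Big)\le1\quad(1\le k\le t_u).\tag{1}$$

**Lemma 1.** The value of (LP) is at least $\mathbb E[\mathrm{OPT}]$. In polynomial time we can find an optimal $x$ and, for each $v$, a distribution over lists whose mean vector is $(x_e)_{e\in\delta(v)}$.

*Proof.* Let $x_{e,k}$ be the probability that OPT probes $e$ when its endpoint in $U$ has exactly $k$ probes left. Each inequality in (1) then adds the probabilities of disjoint events. If we fix the coins of OPT and all edges outside $\delta(v)$, then OPT follows a fixed list of $v$ until its first success there. So $x$ is feasible.

A linear function $\sum c_ex_e$ is maximized over $\mathcal P_v$ by a list sorted by decreasing $c_e/p_e$, and dynamic programming finds the best such list [18]. The second claim follows from the equivalence of optimization and separation [13]. ∎

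Fix an optimal $x$ and put $z_e=p_ex_e$. The first round has a *horizon* $\lambda\le1$ and *delays* $\theta_e\in[0,\lambda]$. The marking probabilities $a_e$ and the notion of availability are defined below.

> **Algorithm 1 (first round).**
> 1. Each $v\in V$ independently draws a list and a uniform time $\tau_v\in[0,1]$.
> 2. At time $\tau_v$, vertex $v$ *proposes* the edges of its list in order. A proposal of $e=uv$ is *marked* with probability $a_e(\tau_v)$.
> 3. If the proposal is marked and $u$ is *available*, probe $e$. Otherwise toss a coin of bias $p_e$. In both cases, call the outcome a *success* or a *failure*.
> 4. Vertex $v$ stops at its first success.

The times, proposals, marks and outcomes of different vertices of $V$ are independent. Edge $e$ is proposed with probability $x_e$ and succeeds with probability $z_e$. The true state of an unprobed edge is independent of all of this.

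Fix $u\in U$, and write $t=t_u$ and $Z=\sum_{e\in\delta(u)}z_e$. By (1), $Z\le1$. From now on, sums over $e$ range over $\delta(u)$ unless stated otherwise.

**Timeout one.** Put $a_e(\tau)=\mathrm e^{-x_e\tau}$ for $\tau\le\lambda$ and zero afterwards, and probe only the first marked proposal. Since $\sum_ex_e\le1$, edge $e$ is probed with probability
$$x_e\int_0^\lambda \mathrm e^{-\tau\sum_f x_f}\,d\tau\ge(1-\mathrm e^{-\lambda})x_e.\tag{2}$$

**Larger timeouts.** Choose any number
$$\mu\ge\sum_e x_e(1-p_e)\frac{\mathrm e^{p_e(\lambda-\theta_e)}-1}{\lambda p_e},\tag{3}$$
and put $Q(\tau)=\Pr[\mathrm{Poi}(\mu\tau)<t]$ and $H(\tau)=\sum_ez_e(\tau-\theta_e)^+$.

Edge $e$ has a marked success by time $\tau$ with probability $s_e(\tau)=z_e\int_0^\tau a_e$. Given that it has none, it has a marked failure by then with probability
$$\nu_e=\frac{1-p_e}{p_e}\cdot\frac{s_e}{1-s_e}.$$
Let $N(\tau)$ be a sum of independent Bernoulli variables with means $\nu_e(\tau)$. Let $P(\tau)=\Pr[N(\tau)<t]$, and let $P_e\ge P$ be the same probability with $e$ omitted. We define the marking probabilities by the differential system
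$$a_e=(1-s_e)\min\{1,Q/P_e\}\ \text{ on }[\theta_e,\lambda],\qquad a_e=0\ \text{ elsewhere}.$$
Appendix C explains how to compute them.

The function $-\ln(1-s_e)$ is zero until $\theta_e$ and then grows at rate at most $z_e$. So we can give $u$ an independent *alarm* that is silent until time $\tau\le\lambda$ with probability $\mathrm e^{-H(\tau)}/\prod_e(1-s_e(\tau))$, and never rings after $\lambda$.

The vertex $u$ *closes* at its alarm or at its first marked success, whichever comes first. Thus it is still open at time $\tau\le\lambda$ with probability $\mathrm e^{-H(\tau)}$. It is *available* while it is open and has had fewer than $t$ marked failures. An available vertex is unmatched and has a probe left.

**Lemma 2.** Let $N$ be a sum of independent Bernoulli variables and let $Y$ be Poisson. If $\mathbb E\min\{N,t\}\le\mathbb E\min\{Y,t\}$, then $\Pr[N<t]\ge\Pr[Y<t]$.

*Proof.* By Newton's inequalities, $j!\Pr[N=j]$ is log-concave. So the indices $j$ with $\Pr[N=j]\ge\Pr[Y=j]$ form an interval. Hence $D_j=\Pr[N\le j]-\Pr[Y\le j]$ first decreases from 0, then increases, and then decreases to 0.

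If $D_{t-1}<0$, it follows that $D_j\le0$ for all $j<t$. This contradicts $\sum_{j<t}D_j=\mathbb E\min\{Y,t\}-\mathbb E\min\{N,t\}\ge0$. ∎

**Lemma 3.** We have $P\ge Q$ on $[0,\lambda]$, and Algorithm 1 probes $e$ with probability $x_e\int_{\theta_e}^\lambda\mathrm e^{-H}Q\,d\tau$.

*Proof.* Put $m_e(\tau)=\frac{1-p_e}{p_e}(\mathrm e^{z_e(\tau-\theta_e)^+}-1)$. Since $1-s_e\ge\mathrm e^{-z_e(\tau-\theta_e)^+}$, the definition of $a_e$ gives $P_e\nu_e'\le Qm_e'$.

The function $m=\sum_em_e$ is convex with $m(0)=0$. By (3) and $x_e\le1$, we have $m(\lambda)\le\mu\lambda$. So $m(\tau)\le\mu\tau$ throughout, and
$$\mathbb E\min\{N(\tau),t\}=\int_0^\tau\sum_eP_e\nu_e'\le\int_0^\tau Qm'\le\mu\int_0^\tau Q=\mathbb E\min\{\mathrm{Poi}(\mu\tau),t\}.$$
The second inequality follows by integrating by parts, as $Q$ is nonincreasing. Lemma 2 now gives $P\ge Q$.

A proposal of $e$ at time $\tau\in[\theta_e,\lambda]$ is therefore probed with probability $a_e\cdot\frac{\mathrm e^{-H}}{1-s_e}\cdot P_e=\mathrm e^{-H}Q$. ∎

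### 2.2 Patching with a Second Round

Set
$$\lambda=0.95,\qquad\eta=1-\lambda,\qquad\theta=0.08,\qquad\Delta=0.235.$$
Call $u$ *busy* if $t\ge2$ and $Z\ge0.6$. At a busy vertex, put
$$\theta_e=\theta p_e^2,\qquad\Lambda=\lambda+\Delta Z,\qquad h=\theta+\Delta Z,\qquad\omega_e=(1-\mathrm e^{-\Lambda z_e}-\lambda z_e)^+.$$
At all other vertices, put $\theta_e=\omega_e=0$.

> **Algorithm 2 (main algorithm).**
> 1. Run Algorithm 1.
> 2. Call $v\in V$ *released* if $\tau_v>\lambda$, or if it had a success at a busy vertex that was already closed.
> 3. A released $v$ picks $e\in\delta(v)$ with probability proportional to $\omega_e$, provided these are not all zero. It *offers* $e$ unless it made a marked proposal of $e$.
> 4. If $v$ is not released and had an unmarked success at a busy vertex, it offers that edge.
> 5. Each busy vertex that is still available probes the offered edge of largest $w_ep_e$, if there is one.

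Every $v$ makes at most one offer. A vertex that makes one is unmatched and has a probe left, and the offered edge is unprobed. So the algorithm is feasible.

The parameters satisfy the following inequalities, proved in Appendix B.

**Lemma 4.** Let $0.6\le Z\le1$, $0<z\le Z$ and $0\le p\le1$. Put $\omega=(1-\mathrm e^{-\Lambda z}-\lambda z)^+$.

- (a) If $\omega>0$, then $z<0.454Z$ and $\omega+(2\mathrm e^{-0.45Zz}-1)/30\le\eta$.
- (b) Suppose $\omega>0$. Let $R=(\lambda-\theta-X)^+$, where $X$ is exponential of rate $Z-z$, and let $y=\min\{z,0.16\}$. Then $y\,\mathbb ER-7.5y^2\operatorname{Var}R\ge\omega$.
- (c) With $\varphi=\frac{p\eta}{p\eta+\Delta z(1-p)}$, we have $1-\lambda z-\varphi\omega\le\mathrm e^{-z(\lambda-\theta p^2+hp)}$.
- (d) $\mathrm e^{\lambda p-\theta p^3}\le1+\lambda p(1+p/2)$.

We take $\mu=\sum_ex_e(1-p_e)(1+\kappa p_e)$, where $\kappa=1/2$ if $u$ is busy and $\kappa=0.67$ otherwise. This satisfies (3), by part (d) in the first case and by $\mathrm e^{\lambda p}\le1+\lambda p(1+0.67p)$ in the second.

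Define the *slack* $\sigma=t-Z-\mu$. Summing (1) over $k$ gives
$$\sigma\ge\sum_{e,k}x_{e,k}\big((k-1)p_e-\kappa p_e(1-p_e)\big).\tag{4}$$
Only terms with $k=1$ can be negative, and (1) gives $\sum_ex_{e,1}\le1$ and $\sum_ex_{e,1}(1-p_e)\le1-Z$. Hence
$$\sigma\ge-\kappa\min\{1/4,\,1-Z\}.\tag{5}$$
Appendix A derives the next lemma from (5).

**Lemma 5.** If $u$ is busy, then $Q(\lambda)\ge\frac12\mathrm e^{\Delta Z^2}$.

We can now prove the key property of the second round.

**Lemma 6.** Let $u$ be busy, and let $F$ be the event that $u$ is available after the first round. For every $B\subseteq\delta(u)$,
$$\Pr[F\text{ and no edge of }B\text{ is offered}]\le\Pr[F]\exp\Big(-h\sum_{e\in B}p_ez_e\Big).$$

*Proof.* We may assume $z_e>0$ for all $e\in B$. Let $\mathcal N$ be the event that $u$ never closes and no edge of $B$ has a success, marked or not, by time $\lambda$. By step 4, the event in the lemma implies $\mathcal N$. Moreover,
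$$\Pr[F]=\mathrm e^{-H(\lambda)}P(\lambda),\qquad\Pr[\mathcal N]=\mathrm e^{-H(\lambda)}\prod_{e\in B}\frac{1-\lambda z_e}{1-s_e(\lambda)}.$$
Write $\Pr'$ and $\mathbb E'$ for conditioning on $\mathcal N$. The vertices of $V$ and the alarms remain independent under $\Pr'$.

Order $B$ as $e_1,e_2,\dots$ by nonincreasing $z_e$, and put
$$\pi_j=\Pr{}'[F\text{ and none of }e_1,\dots,e_j\text{ is offered}],\qquad g_e=\frac{\varphi_e\omega_e}{1-\lambda z_e},$$
with $\varphi_e$ as in Lemma 4(c). We claim that
$$\pi_j\le P(\lambda)\prod_{i\le j}(1-g_{e_i}).\tag{6}$$
The lemma follows from (6) by multiplying by $\Pr[\mathcal N]$, because $1-s_e(\lambda)\ge\mathrm e^{-z_e(\lambda-\theta_e)}$ and Lemma 4(c) give
$$\frac{1-\lambda z_e-\varphi_e\omega_e}{1-s_e(\lambda)}\le\mathrm e^{-hp_ez_e}.$$

For $j=0$, (6) holds because each marked failure at $u$ is at least as likely given $\mathcal N$ as it is given only that $u$ never closes.

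For the inductive step, let $e=e_j=uv$. We may assume that $\omega_e>0$ and that $\pi_{j-1}$ exceeds the right side of (6), since otherwise $\pi_j\le\pi_{j-1}$ suffices.

*Removing $v$.* We have $-\ln(1-\lambda z)\ge\lambda z+0.45z^2$, and $\Delta Z>0.45z_e$ by Lemma 4(a). With the chosen order, these give
$$1-g_{e_i}\ge\exp\big(-z_{e_i}(\Delta Z-0.45z_e)\big)\qquad\text{for }i\le j.$$
By Lemmas 3 and 5, it follows that $\pi_{j-1}\ge\frac12\mathrm e^{0.45Zz_e}$.

Let $\mathcal E$ be the event defining $\pi_{j-1}$, evaluated with $v$ deleted and all other random choices unchanged. It is independent of the choices of $v$. Deleting $v$ can only postpone closings and remove marked failures, so the original event implies $\mathcal E$. Thus
$$\Pr{}'[\mathcal E]\ge\pi_{j-1},\qquad\chi^2:=1/\Pr{}'[\mathcal E]-1\le2\mathrm e^{-0.45Zz_e}-1.$$

If $v$ offers $e$ under $\mathcal N$, then $v$ is released and made no marked proposal of $e$. In that case it changes no closing time of a busy vertex and causes no marked failure at $u$, so the two events agree. Therefore
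$$\pi_{j-1}-\pi_j=\Pr{}'[\mathcal E\text{ and }v\text{ offers }e].\tag{7}$$

*The probability of an offer.* Let $f$ range over the edges of $\delta(v)\setminus\{e\}$ with $\omega_f>0$. Let $T_f$ be the closing time of the endpoint of $f$ in $U$ when $v$ is deleted, with $T_f=\infty$ if it never closes. Let $z'_f$ be the unconditional probability that $f$ succeeds and $e$ is not proposed. Put
$$Y=\eta+\sum_fz'_f(\lambda-T_f)^+,\qquad\Omega=\omega_e+\sum_f\omega_f,\qquad\Omega'=\sum_f\frac{z'_f}{z_f}\omega_f.$$

Given all other choices, $Y$ is the probability that either $\tau_v>\lambda$, or $v$ succeeds on some $f$ at a time in $(T_f,\lambda]$ without proposing $e$. In these cases $v$ is released, has no marked proposal of $e$, and satisfies its part of $\mathcal N$. Hence
$$\Pr{}'[v\text{ offers }e\mid\mathcal E]\ge\frac{\omega_e}{1-\lambda z_e}\cdot\frac{\mathbb E'[Y\mid\mathcal E]}{\Omega}.\tag{8}$$

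*Controlling the correlation.* Let $Z_f$ be the value of $Z$ at the endpoint of $f$ in $U$. Each vertex of $V$ has at most one success, so conditioning on $\mathcal N$ only makes successes away from $u$ more likely. Thus
$$\Pr{}'[T_f>\tau]\le\mathrm e^{-(Z_f-z_f)(\tau-\theta)^+}\qquad\text{for }\tau\le\lambda.$$
A quantile coupling gives a nonincreasing function $R_f\le(\lambda-T_f)^+$ of $T_f$ that is distributed like $R$ in Lemma 4(b).

Each vertex of $V$ can close at most one vertex of $U$. Applying $1-a-b\le(1-a)(1-b)$ to each of them gives, for $f\ne f'$,
$$\Pr{}'[T_f>\tau,\ T_{f'}>\tau']\le\Pr{}'[T_f>\tau]\,\Pr{}'[T_{f'}>\tau'].$$
By Hoeffding's covariance identity (see [15]), the variables $R_f$ have nonpositive covariances.

Put $y_f=\min\{z_f,0.16\}\,z'_f/z_f$ and $D=\sum_fy_f^2\operatorname{Var}R_f$. By Cauchy–Schwarz, conditioning on $\mathcal E$ moves a mean by at most $\chi$ standard deviations. Using Lemma 4(a) and (b) in the last step,
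$$\mathbb E'[Y\mid\mathcal E]\ge\eta+\sum_fy_f\mathbb E'R_f-\chi\sqrt D\ge\eta-\frac{\chi^2}{30}+\sum_fy_f\mathbb E'R_f-7.5D\ge\omega_e+\Omega'.$$

Finally, $\omega_f\le\Delta z_f$ and $\sum_f(z_f-z_f')\le x_e-z_e$, so $\Omega\le\omega_e+\Omega'+\Delta(x_e-z_e)$. Since also $Y\ge\eta$,
$$\frac{\mathbb E'[Y\mid\mathcal E]}{\Omega}\ge\frac{\eta}{\eta+\Delta(x_e-z_e)}=\varphi_e.$$
Now (7) and (8) give $\pi_j\le(1-g_e)\pi_{j-1}$, which proves (6). ∎

### 2.3 The Approximation Ratio

For $t\ge2$, put $S=\int_0^\lambda\mathrm e^{-Z\tau}Q(\tau)\,d\tau$. If $u$ is busy, also put
$$K=\sum_ez_ep_e^2\le1,\qquad\gamma=h\,\mathrm e^{-h^2Z/(16\theta)}\,\mathrm e^{-\lambda Z}Q(\lambda),\qquad J=S-(\theta-\gamma)^+.$$

**Lemma 7.** The expected weight matched at a busy vertex is at least $\mathrm e^{\theta K}(J-\theta^2K/2)\sum_ew_ez_e$.

*Proof.* We have $H(\tau)\le Z\tau-\theta K\min\{1,\tau/\theta\}$. Hence
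$$\mathrm e^{-H(\tau)}\ge\mathrm e^{\theta K-Z\tau}\big(1-\theta K(1-\tau/\theta)^+\big).$$
By Lemma 3, the first round collects at least
$$\sum_ew_ez_e\big(\mathrm e^{\theta K}(S-\theta^2K/2)-\theta p_e^2\big).$$

For the second round, Cauchy–Schwarz gives $\sum_ep_ez_e\le\sqrt{ZK}$. Also $\Pr[F]\ge\mathrm e^{\theta K-\lambda Z}Q(\lambda)$ and $1-\mathrm e^{-r}\ge r\mathrm e^{-r/2}$. By Lemma 6, the probability that $u$ is available and has an offer in $B$ is at least
$$\mathrm e^{\theta K-h\sqrt{ZK}/2}\,\mathrm e^{-\lambda Z}Q(\lambda)\,h\sum_{e\in B}p_ez_e\ \ge\ \gamma\sum_{e\in B}p_ez_e,$$
where we minimized the exponent over $K$.

Apply this to $B=\{e:w_ep_e>a\}$ and integrate over $a\ge0$. The second round then collects at least $\gamma\sum_ew_ez_ep_e^2$. Adding the two rounds proves the lemma. ∎

Appendix A bounds $S$ and $J$ using the rows of the following table.

| row | $\alpha$ | $b$ | $W_0$ | $W_1,W_2,\dots$ (the last value repeats) |
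|---|---|---|---|---|
| 1 | .5716 | .116 | .106 | .0338 |
| 2 | .5664 | .096 | .125 | .0392 |
| 3 | .5664 | .0464 | .125 | .0419, .0393 |
| 4 | .573 | .02 | .125 | .0428, .0339, .0336 |
| 5 | .590 | .003 | .125 | .0432, .0279, .0215, .0185, .0172, .0168, .0167 |

**Lemma 8.** Let $t\ge2$. If $u$ is not busy, then $S\ge0.6054$. If $u$ is busy, then either $J\ge0.606$, or $J\ge\alpha+b\sigma+W_0(1-Z)$ for some row of the table.

The constraints (1) force $K$ to be large whenever these bounds on $J$ are small.

**Lemma 9.** If $u$ is busy, then $J+0.0433K\ge0.6054$.

*Proof.* We may assume $J<0.606$ and take the row given by Lemma 8. Put
$$c_k(p)=0.0433p^3+b\big((k-1)p-p(1-p)/2\big).$$
The tabulated numbers satisfy
$$W_k\le c_k(p)+(1-p)W_{k-1}\qquad\text{for all }p\in[0,1].\tag{9}$$
Indeed, the right side is a convex cubic in $p$, and each listed $W_k$ is its minimum rounded down. After the listed values we have $b(k-3/2)\ge W_{k-1}$, so the minimum is at $p=0$.

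Let $r_k=1-\sum_{j>k}\sum_ep_ex_{e,j}$, so that $r_t=1$ and $r_0=1-Z$. By (1), $\sum_ex_{e,k}\le r_k$. Using (9) and $W_k\le W_{k-1}$,
$$\sum_ex_{e,k}c_k(p_e)\ge(W_k-W_{k-1})r_k+W_{k-1}(r_k-r_{k-1})=W_kr_k-W_{k-1}r_{k-1}.$$
Summing over $k$ and using (4) gives $0.0433K+b\sigma+W_0(1-Z)\ge W_t$. In every row, $\alpha+W_t\ge0.6054$. ∎

*Proof (of Theorem 1).* Let $\rho=0.6054$. We show that every $u\in U$ collects at least $\rho\sum_ew_ez_e$ in expectation.

For $t=1$ this follows from (2), as $1-\mathrm e^{-\lambda}>0.613$. For the other vertices that are not busy, it follows from Lemmas 3 and 8. For a busy vertex, convexity on $K\in[0,1]$ and Lemma 9 give
$$\rho\,\mathrm e^{-\theta K}+\theta^2K/2\le\rho-0.0433K\le J,$$
and Lemma 7 applies.

Sum over $u$ and use Lemma 1. Computing the marking probabilities approximately costs less than 0.0004 in the ratio (Appendix C). ∎

## 3 Stochastic Matching with Small Probabilities

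When all probabilities are small, the constraints (1) leave so much slack that one round suffices.

*Proof (of Theorem 2).* Write $p=p_{\max}$. If $p>0.11$, Theorem 1 gives the claim. Otherwise, run Algorithm 1 with $\lambda=1$ and no delays. Timeout one is covered by (2), so let $t\ge2$.

Put $Z_k=\sum_ep_ex_{e,k}\le p$. Summing (1) over $k$ gives
$$t-\sum_ex_e(1-p_e/2)\ge\sum_k(k-\tfrac12)Z_k\ge d:=\frac{Z^2}{2p}.$$
Since $(1-q)(\mathrm e^q-1)/q\le1-q/2$, the choice $\mu=t-d$ satisfies (3). By Lemma 3, each $e$ is probed with probability $x_eS$, where $S=\int_0^1\mathrm e^{-Z\tau}Q\,d\tau$. Note also that $Z\le tp$.

Both factors in this integral are nonincreasing, and $\mu\le t$. Chebyshev's integral inequality therefore gives
$$S\ge\frac{1-\mathrm e^{-Z}}{Z}\Big(1-\frac{t^t\mathrm e^{-t}}{t!}\Big).$$
This exceeds 0.633 if $t=2$, where $Z\le0.22$. It also does so if $t\ge3$ and $Z\le0.42$.

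In the remaining case, $d>0.8$ and $\mu\ge t/2$. Lemma 10(ii) in Appendix A gives
$$S\ge\frac{1-\mathrm e^{-Z}}Z-\frac{0.0416\,\mathrm e^{1-Z}}{d-1/3}\ge1-\frac1{\mathrm e}+0.264(1-Z)-\frac{0.143\,p\,\mathrm e^{1-Z}}{Z^2}.$$
The right side is concave in $Z$. It is at least $1-1/\mathrm e-p/4$ at both $Z=0.42$ and $Z=1$. Appendix C accounts for the loss of $\varepsilon$. ∎

## Appendix A: Poisson Estimates

Let $\Gamma_t$ be a sum of $t$ independent unit exponentials, so that $\Pr[\mathrm{Poi}(m)\ge t]=\Pr[\Gamma_t\le m]$. We first turn the cube-root approximation of [19] into an inequality.

**Lemma 10.** Let $t\ge3$, $T=t-1/3$, $0<\lambda\le1$ and $m=\lambda\mu<T$.

- (i) $\Pr[\mathrm{Poi}(m)\ge t]\le1.014\,\bar\Phi\big((T-m)/\sqrt T\big)$.
- (ii) If $m\ge0.4T$, then $\int_0^\lambda\mathrm e^{-\tau}\Pr[\mathrm{Poi}(\mu\tau)\ge t]\,d\tau\le0.0416\,\lambda^{1/3}/(T-m)$.

*Proof.* The density of $Y=\Gamma_t^{1/3}$ is $3y^{3T}\mathrm e^{-y^3}/(t-1)!$, with mode $y_0=T^{1/3}$. By AM–GM, its logarithm has second derivative $-3T/y^2-6y\le-9y_0$. So it is at most $c$ times the normal density of mean $y_0$ and variance $1/(9y_0)$, where
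$$c=\sqrt{2\pi}\,T^{t-1/2}\mathrm e^{-T}/(t-1)!.$$
The Stirling bound $(t-1)!\ge\sqrt{2\pi}\,t^{t-1/2}\mathrm e^{-t+1/(12t+1)}$ gives $\ln c\le\frac1{9t}+\frac1{36t^2}-\frac1{12t+1}$. Hence $c\le1.014$.

Put $y_1=m^{1/3}$ and $\xi=3\sqrt{y_0}(y_0-y_1)$. Since $\xi\ge(T-m)/\sqrt T$, part (i) follows.

The integral in (ii) equals $\mathbb E(\mathrm e^{-Y^3/\mu}-\mathrm e^{-\lambda})^+$. As $s^{2/3}\mathrm e^{-s}\le0.392$, this is at most $3\cdot0.392\,\mu^{-1/3}\,\mathbb E(y_1-Y)^+$.

For a standard normal $X$, the log-concave function $\xi\,\mathbb E(X-\xi)^+$ is less than 0.1013; its maximum is near $\xi=0.612$. So the integral is at most
$$\frac{1.014\cdot0.392\cdot0.1013\,\lambda^{1/3}}{3y_0y_1(y_0-y_1)}.$$
Finally, $T-m\le1.032\cdot3y_0y_1(y_0-y_1)$ when $m\ge0.4T$. ∎

From now on $\lambda=0.95$. With $d=t-\mu$, we have $T-m=\eta T+\lambda(d-1/3)$. So for $t\ge3$ and $d>1/3$, part (i) gives
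$$\Pr[\mathrm{Poi}(\lambda\mu)<t]\ge1-1.014\,\bar\Phi\Big(2\sqrt{\eta\lambda(d-1/3)}\Big).\tag{10}$$

*Proof (of Lemma 5).* By (5), $d\ge d_0:=Z-\min\{1/8,(1-Z)/2\}$. For $t\ge3$ use (10) with $d_0$. For $t=2$ use $Q(\lambda)\ge0.754-0.35(1-d_0)$, which holds because $Q(\lambda)>0.754$ at $\mu=1$ and its slope in $\mu$ is at least $-\lambda/\mathrm e$.

At $Z=0.6,\,0.75,\,1$, both bounds are at least $0.559,\,0.587,\,0.633$ respectively. At the same points, $\frac12\mathrm e^{\Delta Z^2}$ is below $0.545,\,0.571,\,0.6325$. Between consecutive points the bounds are concave and the target is convex. ∎

*Proof (of Lemma 8).* Put $\zeta=1-Z$ and $\mu_1=(t-1-\sigma)^+$. Then $\mu\le\mu_1+\zeta$. Since $S$ and $\gamma$ decrease with $\mu$, we may assume $\mu=\mu_1+\zeta$. Define
$$Q_1=\Pr[\mathrm{Poi}(\lambda\mu_1)<t],\qquad S_1=\int_0^\lambda\mathrm e^{-\tau}\Pr[\mathrm{Poi}(\mu_1\tau)<t]\,d\tau,\qquad A_t(\sigma)=S_1-(\theta-0.1127Q_1)^+.$$

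*Step 1: bounds on $A_t$.* Integration by parts gives
$$S_1=1-\mathrm e^{-\lambda}Q_1-\Big(\frac{\mu_1}{1+\mu_1}\Big)^t\Pr[\mathrm{Poi}(\lambda(1+\mu_1))\ge t].$$
Evaluating this formula gives the following lower bounds on $A_t(\sigma)$.

| $t$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $\sigma=0$ | .5667 | .5664 | .5668 | .568 | .570 | .571 | .573 | .574 | .576 |
| $\sigma=1/4$ | .584 | .578 | .578 | .579 | .580 | .580 | .581 | .582 | .582 |
| $\sigma=1$ | .613 | .603 | .598 | .596 | .595 | .594 | .594 | .595 | .595 |

For $t\le10$ and $\sigma=5$, we have $Q_1\ge0.994$, and so $A_t(5)\ge0.609$.

For $t\ge11$ and $0\le\sigma\le5$, Lemma 10(ii) gives
$$S_1\ge1-\mathrm e^{-\lambda}-\frac{0.0409}{\sigma+2/3+\eta(10-\sigma)},$$
and (10) with $d=\sigma+1$ bounds $Q_1$. Evaluating these at $\sigma=0,\frac14,1,5$ and combining with the table, we obtain for all $t\ge2$
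$$A_t(0)\ge0.5664,\quad A_t(\tfrac14)\ge0.578,\quad A_t(1)\ge0.593,\quad A_t(5)\ge0.606.\tag{11}$$

The function $A_t$ is nondecreasing. It is concave for $\sigma\ge0$, because $\Pr[\mathrm{Poi}(m)<t]$ is concave for $m\le t-1$.

For $t\ge3$ we have $\Pr[\mathrm{Poi}(m)=t-1]\le2\mathrm e^{-2}$, so the slope of $A_t$ is at most $2\mathrm e^{-2}\big(\int_0^\lambda\tau\mathrm e^{-\tau}d\tau+0.1127\lambda\big)<0.096$. Thus
$$A_t(\sigma)\ge0.5664+0.096\sigma\qquad(t\ge3,\ \sigma\le0).\tag{12}$$

*Step 2: dependence on $Z$.* With $\mu+Z$ fixed, $\mathrm e^{-Z\tau}Q(\tau)=\mathrm e^{-(\mu+Z)\tau}\sum_{j<t}(\mu\tau)^j/j!$ is convex in $\mu$. Its tangent at $\mu_1$ gives
$$S\ge S_1+\beta\zeta,\qquad\beta=\int_0^\lambda\tau\mathrm e^{-\tau}\Pr[\mathrm{Poi}(\mu_1\tau)<t-1]\,d\tau.$$

For $t\ge3$, we have $\beta\ge0.2458-\mathrm e^{-1}\mathbb E(\lambda-\Gamma_{t-1}/\mu_1)^+$. The sample means $\Gamma_n/n$ decrease in convex order, so for a given $\sigma\le0$ this bound is weakest at $t=3$. It gives $\beta\ge0.15$ if $\sigma\ge-1/8$, and $\beta\ge0.147$ if $\sigma\ge-0.17$.

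For $t=2$, direct integration gives $\beta\ge0.1415$ if $\sigma\ge0$, and $\beta\ge0.1326$ if $\sigma\ge-1/8$.

*Step 3: vertices that are not busy.* Here $\zeta>0.4$, and $\sigma\ge-0.17$ by (5). For $t\ge3$, Step 2 and (12) give $S\ge0.608$. For $t=2$, $S$ is at least its value at $Z=0.6$ and $\mu=1.57$, which exceeds 0.6056.

*Step 4: busy vertices.* Here $\zeta\le0.4$ and $\sigma\ge-1/8$. We have $\Pr[\mathrm{Poi}(m)<t-1]\ge\frac{t-1}{t-1+m}\Pr[\mathrm{Poi}(m)<t]$. So the tangent of Step 2, taken at $\tau=\lambda$, gives
$$\mathrm e^{-\lambda Z}Q(\lambda)\ge\mathrm e^{-\lambda}Q_1(1+0.459\zeta).$$
The function $h\,\mathrm e^{-h^2Z/(16\theta)}$ is concave for $Z\in[0.6,1]$, and its endpoint values show that it is at least $0.2915(1-0.65\zeta)$. Therefore
$$\gamma\ge0.1127\,Q_1(1-0.311\zeta).\tag{13}$$

If $t\ge3$, this gives $J\ge A_t(\sigma)+(\beta-0.311\theta)\zeta\ge A_t(\sigma)+0.125\zeta$.

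If $t=2$ and $\sigma\ge0$, then $Q_1\ge0.754$, and (13) gives $\gamma\ge\theta-0.0165\zeta$. Again $J\ge A_t(\sigma)+0.125\zeta$.

In these two cases, (11), (12) and concavity yield rows 2, 3, 4 and 5 for $\sigma$ in $[-\frac18,0]$, $[0,\frac14]$, $[\frac14,1]$ and $[1,5]$ respectively. They yield $J\ge0.606$ for $\sigma\ge5$.

It remains to treat $t=2$ with $-1/8\le\sigma<0$. Here $S_1$ is still concave, since its second derivative $\int_0^\lambda\tau^2\mathrm e^{-(1+\mu_1)\tau}(\mu_1\tau-1)\,d\tau$ is negative for $\mu_1<4/3$. It exceeds 0.5573 at $\sigma=-1/8$, so
$$S\ge0.5667+0.076\sigma+0.1326\zeta.$$
If $\gamma\ge\theta$, this gives row 2. Otherwise, $Q_1\ge0.7541+0.35\sigma$ and (13) give $\gamma\ge0.0849+0.04\sigma-0.0265\zeta$, and we obtain row 1. ∎

## Appendix B: Proof of Lemma 4

For $0<c\le\Lambda$, the maximum of $1-\mathrm e^{-\Lambda z}-cz$ over $z$ is $\psi(c/\Lambda)$, where $\psi(q)=1-q+q\ln q$.

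**(a)** Since $1-\mathrm e^{-s}\le s/(1+s/2)$, the condition $\omega>0$ forces $z<2\Delta Z/(\lambda\Lambda)<0.454Z$. In this range, $2\mathrm e^{-0.45Zz}-1\le1-0.81Zz$. The claim follows from
$$\omega-0.027Zz\le\psi\Big(\frac{\lambda+0.027Z}{\Lambda}\Big)\le\psi\Big(\frac{0.977}{1.185}\Big)<0.0165<\eta-\frac1{30}.$$

**(b)** Put $a=Z-z$ and $L=0.87$. Then
$$\mathbb ER=r(a):=L-\frac{1-\mathrm e^{-aL}}a,\qquad\operatorname{Var}R=\frac{2\mathrm e^{-aL}(\sinh aL-aL)}{a^2}.$$
Both are concave for $a\in(0,1]$. The tangent at $a=0.8$ gives $\operatorname{Var}R\le0.058+0.04a$.

Suppose $z\ge0.16$. Then $a\in[0.32,0.84]$ by (a). Concavity and the two endpoint values give
$$0.16\,r(a)-0.192(0.058+0.04a)\ge0.036a-0.0075.$$
So it suffices to show $\psi(0.914/\Lambda)\le0.036Z-0.0075$. The left side is convex for $Z\in[0.6,1]$. It is below 0.0140 at $Z=0.6$ and below 0.0285 at $Z=1$, as required.

For $z\le0.16$, we need the function
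$$r(Z-z)-7.5z\big(0.058+0.04(Z-z)\big)-\frac{1-\mathrm e^{-\Lambda z}}z+\lambda$$
to be nonnegative. We have just shown this at $z=0.16$. Its derivative in $z$ is at most $-r'(1)-0.519+\Lambda^2/2$, which is negative since $r'(1)>0.216$.

**(c)** The right side equals $\mathrm e^{-\Lambda z}\,\mathrm e^{z(1-p)(\Delta Z-\theta p)}$, which settles the case $\omega=0$.

If $\omega>0$, the left side is $\mathrm e^{-\Lambda z}\big(1+(1-\varphi)\omega\mathrm e^{\Lambda z}\big)$. So it suffices to show
$$\Delta\,\omega\mathrm e^{\Lambda z}\le(\Delta Z-\theta p)\big(p\eta+\Delta z(1-p)\big).$$
The right side is log-concave in $p$, so we need only check the endpoints.

At $p=0$, the inequality reads $1-\lambda z\le\mathrm e^{-\Lambda z}(1+\Delta Zz)$. This compares a convex function of $z$ with its tangent at 0.

At $p=1$, put $s=\Delta Z/\lambda$. The maximum of $\omega\mathrm e^{\Lambda z}$ over $z$ is $\mathrm e^s/(1+s)-1$, which is convex in $Z$. At $Z=0.6$ and $Z=1$, the left side is therefore below 0.0024 and 0.0063. The right side equals 0.00305 and 0.00775 there, and it is linear in $Z$.

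**(d)** The function $\ln(1+\lambda p+\lambda p^2/2)-\lambda p+\theta p^3$ vanishes at 0. For $p>0$, its derivative has the sign of $0.0475-0.21125p+0.228p^2+0.114p^3$. This convex cubic has minimum above 0.006 on $[0,1]$, attained near $p=0.364$. ∎

## Appendix C: Computing the Marking Probabilities

Write the differential system of Section 2.1 in the unknowns $\int_0^\tau a_e$. We have $1-s_e\ge1/\mathrm e$, and $Q\ge0.4$ because $\mu\le t$. Between consecutive delays, the system therefore has a polynomially bounded Lipschitz constant. The values $P_e$ can be computed by dynamic programming.

Euler's method thus gives the marking probabilities and alarm rates within any error $\varepsilon'$ in $L^1$, in time polynomial in the input size and $1/\varepsilon'$.

The computed process and the exact one can be coupled to agree except with probability $O(|E|\varepsilon')$. The probability of probing any given edge changes by at most this amount. Since $w_ep_e\le\mathbb E[\mathrm{OPT}]$ for every edge, the ratio changes by $O(|E|^2\varepsilon')$, which is as small as required for a suitable inverse-polynomial $\varepsilon'$.
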